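\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Cy}{\mathcal C_\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Mean Curvature Flows in an Undulating Cylinder]{Speed and Blocking of Mean Curvature Flows in a High Dimensional Undulating Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow $V=H+A$, with a prescribed right or acute contact angle, in a cylinder of $\R^{n+1}$ whose wall is rough on a small scale $\e$. For $n=1$, Matano, Nakamura and Lou proved that the front moves, as $\e\to0$, like a translating solution with an effective contact angle. We determine the limit for all $n\ge2$ and all smooth cross sections with connected boundary. The wall may be periodic, recurrent or random, it may be steep, and the flow may become singular. For a wall of uniform roughness, the planar law holds {\it only when the cross section is a ball}. In general, the limit speed is the unique number $c^*$ for which the translating graph with zero {\it Dirichlet} data reaches the critical slope of the wall somewhere and exceeds it nowhere. We deduce a sharp criterion for propagation and blocking, and we identify the shape of the front.
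\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth connected boundary and inner unit normal $\gamma$. Fix a smooth function $d$ on $\R^n$ which is positive in $\Omega$, equals the signed distance near $\partial\Omega$, and is negative and bounded away from zero elsewhere. Let $g(x,z)\ge0$ be smooth on $\R^n\times\R$ and bounded together with each of its derivatives. In the undulating cylinder
$$
\Cy:=\{(x,y)\in\R^n\times\R \mid d(x)+\e g(x,y/\e)>0\}
$$
we study the problem
\begin{equation}\label{MCF}
\left\{\begin{array}{ll}
V=H+A & \mbox{on } \Gamma_t\cap\Cy,\\
\bn\cdot N=\cos\theta(x) & \mbox{on } \Gamma_t\cap\partial\Cy .
\end{array}\right.
\end{equation}
The hypersurface $\Gamma_t$ separates a lower region $E_t$ from an upper region $F_t$. Its unit normal $\bn$ points into $F_t$, its normal velocity is $V$, and $H=-\dv\bn$. The driving force $A>0$ is constant, $N$ is the inner unit normal of the wall, and $\theta$ is smooth with $0<\theta\le\pi/2$. For a graph $y=u(x,t)$ the equation reads
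$$
u_t=\M u:=a^{ij}(Du)D_{ij}u+A\sqrt{1+|Du|^2},\qquad a^{ij}(p):=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
$$
We do not assume that $\Gamma_t$ is, or remains, a smooth graph. Our results apply to all weak solutions in the sense of Definition \ref{def:front}, which we call {\it fronts}.

The straight cylinder ($g\equiv0$) was studied by Huisken \cite{Hu}, Altschuler and Wu \cite{AW}, Guan \cite{Gu}, and Gao, Ma, Wang and Weng \cite{GMWW}, among others. Gao, Lou and Xu \cite{GLX} gave conditions under which graphs converge to a translating solution, whose speed has the sign of
\begin{equation}\label{def:I}
A|\Omega|+\int_{\partial\Omega}\cos\theta\,d\sigma .
\end{equation}
See Gao and Ma \cite{GM} for non-constant forces.

The undulating cylinder was introduced by Matano, Nakamura and Lou \cite{MNL}, who treated $n=1$, $\theta=\pi/2$ and periodic $g=g(z)$ with $|g'|<1$. They found that the limit of the speed as $\e\to0$ depends on $g$ only through $\max g'$. When positive, it is the speed of the translating solution in a straight band with boundary slope $\max g'$. Recurrent walls were treated in \cite{LMN}. Steeper planar walls have been considered by Matano and Mori, in work which we recall only from announcements, and we claim no priority for the planar form of condition (L2) below. To our knowledge, the results on these speeds in higher dimensions concern rotationally symmetric situations, where there is again one space variable (cf. \cite{CL}).

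The planar theorem suggests replacing the rough wall by a straight one with an effective contact angle, and then applying the criterion \eqref{def:I}. We show that this gives the wrong speed and the wrong blocking threshold, and we find the right ones. The reason is that a contact line of positive dimension need not cross a ridge of the wall all at once. It can cross at one point and form a step, which then runs around the wall.

We first measure the roughness. Given $x\in\partial\Omega$ and $p>0$, we call $z\in\R$ a {\it $p$-ledge at $x$} if
\begin{itemize}
\item[(L1)] $\arctan p\le\arctan g_z(x,z)+\theta(x)-\pi/2$;
\item[(L2)] $p\,[g(x,z)-g(x,z')]\le z'-z$ for all $z'\ge z$.
\end{itemize}
Condition (L1) says that the wall can hold back an interface which leaves it at $z$ with slope $p$. Condition (L2) says that this interface does not cross a later ridge. A $p$-ledge is also a $p'$-ledge for $0<p'<p$. The {\it critical slope} is
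$$
m(x):=\sup\{p>0\mid \mbox{there is a $p$-ledge at }x\}.
$$
Throughout the paper we assume that good ledges are not too rare:
\begin{itemize}
\item[({\bf W})] The function $m$ is positive and continuous on $\partial\Omega$. For $0<\eta<\min m$, the set $\Lambda_\eta$ of those $z$ which are $(m(x)-\eta)$-ledges at every $x\in\partial\Omega$ satisfies
$$
\lim_{L\to\infty}\ \limsup_{Z\to\infty}\ \frac1Z\,\big|\{z\in[0,Z]\mid [z,z+L]\cap\Lambda_\eta=\emptyset\}\big|=0 .
$$
\end{itemize}
For $\theta=\pi/2$, ({\bf W}) holds for every non-constant periodic, almost periodic or uniformly recurrent profile $g(z)$, and almost surely for non-constant stationary ergodic ones. If also $|g'|<1$, then $m=\sup g'$. These and other examples are checked in Remark \ref{rem:W}.

The limit is described by the following problem for a number $c^*$ and a function $\Phi$:
\begin{equation}\label{limit}
\M\Phi=c^*\ \mbox{ in }\Omega,\qquad \Phi=0\ \mbox{ on }\partial\Omega,\qquad
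\max_{\partial\Omega}\,(\partial_\gamma\Phi-m)=0 .
\end{equation}
Smooth functions on $\overline\Omega$ are always understood to be smoothly extended to $\R^n$.

\begin{theorem}[{\bf Uniform-in-time position bound}]\label{thm:est}
The problem \eqref{limit} has a unique solution $(c^*,\Phi)\in\R\times C^\infty(\overline\Omega)$. Suppose $c^*\ge0$. For every $\kappa>0$ there is $\e_0>0$ with the following property. If $\e<\e_0$, $h\ge0$, and a front satisfies $E_0\subset\{y\le\Phi+h\}$ and $F_0\subset\{y\ge\Phi-h\}$, then for all $t\ge0$,
\begin{align*}
E_t&\subset\{y\le\Phi(x)+c^*t+h+\kappa(1+h+t)\},\\
F_t&\subset\{y\ge\Phi(x)+c^*t-h-\kappa(1+t)\}.
\end{align*}
In particular, every front in $\Cy$ satisfies
$\displaystyle\limsup_{t\to\infty}\sup_{(x,y)\in\Gamma_t}|y/t-c^*|\le\kappa$.
\end{theorem}

Thus the speeds of the head and of the tail of the front both tend to $c^*$ as $\e\to0$. The sign of $c^*$ is decided by a constant mean curvature graph.

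\begin{theorem}[{\bf Trichotomy and its criterion}]\label{thm:tri}
There is a unique $A^*>0$ for which the problem
\begin{equation}\label{critical}
\dv\frac{Du}{\sqrt{1+|Du|^2}}+A^*=0\ \mbox{ in }\Omega,\quad u|_{\partial\Omega}=0,\quad\max_{\partial\Omega}\,(\partial_\gamma u-m)=0
\end{equation}
has a solution in $C^\infty(\overline\Omega)$. The number $c^*$ has the sign of $A-A^*$.
\begin{itemize}
\item[(i)] If $A>A^*$, then for small $\e$ every front propagates: $y\ge c^*t/2$ on $F_t$ for all large $t$.
\item[(ii)] If $A=A^*$, then the head and tail speeds tend to $0$ as $\e\to0$.
\item[(iii)] If $A<A^*$, then for small $\e$ every front is blocked: $y$ is bounded above on $\bigcup_{t\ge0}E_t$.
\end{itemize}
\end{theorem}

The profile $\Phi$, whose contact line is horizontal, is also the shape selected by the two edges of an arbitrary front. Put
$$
b^+(t):=\max_{E_t}\,(y-\Phi),\qquad b^-(t):=\min_{F_t}\,(y-\Phi).
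$$

\begin{theorem}[{\bf Shape of the front}]\label{thm:shape}
Assume that $A>A^*$ and that each $\Lambda_\eta$ is relatively dense in $\R$. For every $\kappa>0$ there is $\e_0>0$ such that the following holds for each front with $\e<\e_0$, and for all $t$ outside a set of upper density at most $\kappa$. The graph of $\Phi+b^+(t)$ over $\overline\Omega$ lies within distance $\kappa$ of $E_t$, and that of $\Phi+b^-(t)$ lies within distance $\kappa$ of $F_t$.
\end{theorem}

To compare with the planar law, define the effective angle $\theta^*$ by $\cos\theta^*:=-m/\sqrt{1+m^2}$.

\begin{corollary}\label{cor}
{\rm (a)} We have $A^*|\Omega|+\int_{\partial\Omega}\cos\theta^*d\sigma\le0$. If the straight cylinder with contact angle $\theta^*$ has a translating solution with profile in $C^2(\overline\Omega)$ and speed $\tilde c$, then $\tilde c\le c^*$. When $m$ is constant, both inequalities are strict unless $\Omega$ is a ball, and both are equalities for a ball.

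{\rm (b)} If a ball of radius $R$ in $\Omega$ touches $\partial\Omega$ at $x_0$, then
$$
0<A-c^*\le n\,m(x_0)/R,\qquad A^*\le n\,m(x_0)/R .
$$
\end{corollary}

By (a), for constant $m$ and every $\Omega$ other than a ball, there is an interval of forces for which the front propagates although the criterion \eqref{def:I} with angle $\theta^*$ predicts blocking. By (b), one vertical line on which $m$ is small removes almost all of the drag, however rough the rest of the wall is.

\begin{Rem}
The closest earlier work in several space variables is that of Feldman and Huang \cite{FH}. They homogenized the heat equation in a half ball, with Neumann data $f(u/\e)$ on the flat side and Dirichlet data elsewhere, and discovered that pinning survives only where the tangential gradient vanishes. Lemma \ref{lem:tilt} is a geometric counterpart of this fact, with an independent proof that uses no periodicity. A discontinuity at zero slope also appears in \cite{CDN}. Head and tail speeds were studied in \cite{GK} for periodic forcing, where they can differ. We prove that they have the same limit, but not that they agree for fixed $\e$, and we do not construct pulsating waves. Obtuse contact angles and disconnected $\partial\Omega$ are not treated.
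\end{Rem}

Everything rests on two a priori bounds for the position of a front. In Section 2 we state them and derive the results above. Their proofs occupy Section 3.

\section{Asymptotic Behavior of the Fronts}

For a function $f(X,t)$, $X=(x,y)$, whose spatial gradient $Df$ does not vanish, put
$$
\bn_f:=\frac{Df}{|Df|},\qquad \mathcal Lf:=\Delta f-D^2f(\bn_f,\bn_f),\qquad
\mathcal Pf:=f_t-\mathcal Lf+A|Df| .
$$
The level sets of $f$ move by $V=H+A$ when $\mathcal Pf=0$, and $\mathcal P(y-u)=\M u-u_t$.

\begin{Def}\label{def:front}
A {\it front} is a pair of closed sets $E,F$ with union $\overline{\Cy}\times[0,\infty)$ and with the properties below. Here $f$ is any smooth function with $Df(X_0,t_0)\ne0$, and $t_0>0$.
\begin{itemize}
\item[(F1)] On bounded time intervals, $y$ is bounded above on $E$ and below on $F$. Each point of $E$ with $t>0$ is a limit of points of $E$ with smaller times.
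\item[(F2)] If $f$ has a local maximum on $E\cap\{t\le t_0\}$ at $(X_0,t_0)$, then at this point either $\mathcal Pf\ge0$, or $X_0\in\partial\Cy$ and $\bn_f\cdot N\le\cos\theta$.
\item[(F3)] If $f$ has a local minimum on $F\cap\{t\le t_0\}$ at $(X_0,t_0)$, then at this point either $\mathcal Pf\le0$, or $X_0\in\partial\Cy$ and $\bn_f\cdot N\ge\cos\theta$.
\end{itemize}
We write $E_t,F_t$ for the time slices and $\Gamma_t:=E_t\cap F_t$.
\end{Def}

Classical solutions of \eqref{MCF} are fronts. So is the pair $\{\phi\le0\}$, $\{\phi\ge0\}$ given by the level set method, whether or not it fattens; see \cite{Ba,IS,Gi}. That theory is stated in bounded domains. For small $\e$ it applies here after capping the cylinder far away, because the bounds below keep the front away from the caps. Our proofs use only (F1)--(F3).

Since $\Omega\times\R\subset\Cy\subset\{d>-C\e\}$, an inequality between fixed smooth functions on $\overline\Omega$ holds in $\overline{\Cy}$ up to an error $O(\e)$. We use this without further comment. The following two bounds are proved in Section 3.

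\begin{Prop}[Upper bound]\label{prop:up}
Let $\Psi\in C^\infty(\overline\Omega)$ be positive in $\Omega$, with $\Psi=0$ and $0<\partial_\gamma\Psi<m$ on $\partial\Omega$. Let $0\le k\in C_c^\infty(\Omega)$ satisfy
$$
\M(\Psi+tk)<k\quad\mbox{on }\overline\Omega\times[0,T],
$$
where $T=\infty$ is allowed if $k\equiv0$. Then there are $\eta,C,\e_0>0$ such that, for $\e<\e_0$, every front, every $t_0\ge0$ and every $z\in\Lambda_\eta$,
$$
E_{t_0}\subset\{y<\Psi+\e z\}\ \Longrightarrow\ E_{t_0+t}\subset\{y\le\Psi+tk+\e z+C\e\}\quad(0\le t\le T).
$$
\end{Prop}

\begin{Prop}[Lower bound]\label{prop:low}
Let $\Psi\in C^\infty(\overline\Omega)$ satisfy $\Psi=0$ and $\partial_\gamma\Psi>0$ on $\partial\Omega$, and $\partial_\gamma\Psi>m$ at some point of $\partial\Omega$. Let $k\in C^\infty(\overline\Omega)$ be constant near $\partial\Omega$ and satisfy
$$
\M(\Psi+tk)>k\quad\mbox{on }\overline\Omega\times[0,T],
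$$
where $T=\infty$ is allowed if $k$ is constant. Then for every $\delta>0$ there is $\e_0>0$ such that, for $\e<\e_0$, every front, every $t_0\ge0$ and every $b\in\R$,
$$
F_{t_0}\subset\{y\ge\Psi+b\}\ \Longrightarrow\ F_{t_0+t}\subset\{y\ge\Psi+tk+b-\delta\}\quad(0\le t\le T).
$$
\end{Prop}

\subsection{The limiting translating solution}

\begin{Lem}\label{lem:Phi}
For each $A\ge0$ the problem \eqref{limit} has a unique solution. It satisfies $c^*<A$, $\Phi>0$ in $\Omega$ and $\partial_\gamma\Phi>0$ on $\partial\Omega$. For $c$ near $c^*$ the problem $\M\Phi_c=c$, $\Phi_c|_{\partial\Omega}=0$ has a smooth solution, continuous in $c$ with values in $C^2(\overline\Omega)$, and $\max(\partial_\gamma\Phi_c-m)$ has the sign of $c^*-c$. As a function of $A$, the number $c^*$ is continuous and strictly increasing, with a unique zero $A^*>0$.
\end{Lem}

\begin{proof}
The operator $\M$ has no zeroth order term. By the maximum principle and the Hopf lemma, if $\Psi_1=\Psi_2$ on $\partial\Omega$, then
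\begin{equation}\label{comp}
\M\Psi_1<\M\Psi_2\ \Longrightarrow\ \Psi_1>\Psi_2\mbox{ in }\Omega,\quad\partial_\gamma\Psi_1>\partial_\gamma\Psi_2\mbox{ on }\partial\Omega .
\end{equation}
Likewise $\Phi_c$ is unique when it exists. Hence \eqref{limit} has at most one solution. The linearized Dirichlet problem is invertible, so the set of $c$ for which $\Phi_c$ exists is open and $\Phi_c$ depends continuously on $c$.

We have $\Phi_A=0$. Let $(c^*,A]$ be the maximal interval on which $\Phi_c$ exists and $\partial_\gamma\Phi_c<m$. There $\Phi_c\ge0$ by \eqref{comp}. Each directional derivative of $\Phi_c$ solves a homogeneous linear equation without zeroth order term, so $|D\Phi_c|\le\bar m:=\max m$. With $v=\sqrt{1+|D\Phi_c|^2}$ the equation reads $\dv(D\Phi_c/v)=c/v-A$. Therefore
\begin{equation}\label{flux}
\frac{(A-c)|\Omega|}{\sqrt{1+\bar m^2}}\le\int_\Omega\Big(A-\frac cv\Big)dx=\int_{\partial\Omega}\frac{\partial_\gamma\Phi_c}{v}\,d\sigma\le|\partial\Omega| ,
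\end{equation}
and $c^*$ is finite. The global H\"older estimate for the gradient \cite[Theorem 13.7]{GT} and Schauder theory bound all derivatives of $\Phi_c$ uniformly. So $\Phi:=\Phi_{c^*}$ exists, and by maximality it solves \eqref{limit}. The assertions about signs follow from \eqref{comp}.

Let $A_1<A_2$, with solutions $(c_i,\Phi^i)$. If $c_1\ge c_2$, then the operator $\M$ with force $A_2$ satisfies $\M\Phi^1>c_1\ge\M\Phi^2$. This gives $\partial_\gamma\Phi^1<\partial_\gamma\Phi^2\le m$ everywhere, which is impossible. Continuity in $A$ follows from the estimates and uniqueness. Finally $c^*<0$ for $A=0$, and $c^*\to\infty$ as $A\to\infty$ by \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) For $A=A^*$ and $c=0$, the identity in \eqref{flux} gives the first inequality, with equality exactly when $\partial_\gamma\Phi\equiv m$. Next let $\tilde\Phi+\tilde ct$ be a translating solution with angle $\theta^*$, and suppose $\tilde c\ge c^*$. If $\tilde\Phi-\Phi$ is not constant, it attains its maximum at a boundary point where $\partial_\gamma\tilde\Phi<\partial_\gamma\Phi\le m$. There the tangential gradient of $\tilde\Phi$ vanishes, so the angle condition gives $\partial_\gamma\tilde\Phi=m$, a contradiction. Hence $\tilde\Phi-\Phi$ is constant, $\tilde c=c^*$ and $\partial_\gamma\Phi\equiv m$.

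Let $m$ be constant. Serrin's theorem \cite[Theorem 2]{Se} applies to $\M\Phi=c^*$: if a positive solution has zero boundary values and constant normal derivative, then $\Omega$ is a ball. Conversely, in a ball $\Phi$ is radial by uniqueness, so $\partial_\gamma\Phi\equiv m$.

(b) We have $a^{ij}(D\Phi)D_{ij}\Phi\le c^*-A$, and the trace of $(a^{ij})$ is at most $n$. By comparison, $\Phi\ge\frac{A-c^*}{2n}(R^2-|x-x_1|^2)$ in the given ball $B_R(x_1)$. Hence $m(x_0)\ge\partial_\gamma\Phi(x_0)\ge(A-c^*)R/n$. Taking $A=A^*$ gives the second inequality.
\end{proof}

We shall need to change $\M\Psi$ near the boundary at a small cost in $C^1$. Fix a smooth concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega''(0)=-1$, which is constant on $[1,\infty)$. For $K>0$ put $\phi_\tau:=K\tau^2\omega(d/\tau)$. For fixed $K$ and $\Psi$, as $\tau\to0$, we have $0\le\phi_\tau\le O(\tau)\,d$, $\|\phi_\tau\|_{C^1}=O(\tau)$ and
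\begin{equation}\label{layer}
\M(\Psi\pm\phi_\tau)=\M\Psi\pm K\omega''(d/\tau)\,a^{ij}(D\Psi)D_id\,D_jd+O(\tau)\quad\mbox{on }\overline\Omega .
\end{equation}
Here $\omega''\le0$, and on $\partial\Omega$ we have $a^{ij}(D\Psi)D_id\,D_jd\ge(1+|D\Psi|^2)^{-1}$.

\subsection{Proof of Theorems \ref{thm:est} and \ref{thm:tri}}

The assertions on $c^*$ and $A^*$ are contained in Lemma \ref{lem:Phi}. Let $\delta\in(0,1/2)$.

{\it Step 1. The bound from below.} Take $c'\in(c^*-\delta,c^*)$ with $|\Phi_{c'}-\Phi|<\delta$. Apply Proposition \ref{prop:low} with $\Psi=\Phi_{c'}$, $k\equiv c^*-\delta$ and $T=\infty$. For small $\e$ we get
\begin{equation}\label{b-}
b^-(t_0+t)\ge b^-(t_0)+c^*t-3\delta(1+t)\qquad(t_0,t\ge0).
\end{equation}
This is the required bound on $F_t$.

{\it Step 2. The bound from above.} Let $c^*\ge0$ and $c:=c^*+\delta$. Take $c'\in(c^*,c)$ close to $c^*$, and put $\Psi:=\Phi_{c'}+\phi_\tau$ with $K$ large and then $\tau$ small. By \eqref{layer},
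$$
|\Psi-\Phi|<\delta\ \mbox{ and }\ \M\Psi<c\ \mbox{ on }\overline\Omega,\qquad
0<\partial_\gamma\Psi<m\ \mbox{ and }\ \M\Psi<0\ \mbox{ on }\partial\Omega .
$$
Choose $k\in C_c^\infty(\Omega)$ with $0\le k\le c$ and $k=c$ on $\{\M\Psi\ge0\}$. Then $\M\Psi<k$ on $\overline\Omega$, so Proposition \ref{prop:up} applies for some $T\in(0,\delta)$. Let $\eta$ and $C$ be its constants.

The set $\Lambda_\eta$ is closed, and it is unbounded above by ({\bf W}). Put $b_0:=h+\delta$. Inductively, let $z_j$ be the least element of $\Lambda_\eta$ with $z_j\ge b_j/\e+1$, and put
$$
b_{j+1}:=\e z_j+cT+C\e .
$$
Proposition \ref{prop:up} gives, by induction,
$$
E_t\subset\{y\le\Psi+b_j\}\quad\mbox{for }(j-1)T\le t\le jT .
$$
Let $\mathcal B:=\{z\ge0\mid[z,z+L]\cap\Lambda_\eta=\emptyset\}$. By ({\bf W}) we can fix $L$ and $C'$ so that $|\mathcal B\cap[0,Z]|\le\delta Z+C'$ for all $Z\ge0$. The interval $[b_j/\e+1,z_j-L)$ lies in $\mathcal B$. Hence
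$$
b_{j+1}-b_j\le cT+(C+L+1)\e+\e\,\big|\mathcal B\cap[b_j/\e,b_{j+1}/\e]\big| .
$$
We sum these inequalities and take $\e$ so small that $(C+L+1)\e\le\delta T$ and $C'\e\le\delta$. For $(j-1)T\le t\le jT$ we find
$$
(1-\delta)\,b_j\le h+2\delta+(c^*+2\delta)(t+\delta).
$$
Choosing $\delta$ small in terms of $\kappa$ and $c^*$ proves Theorem \ref{thm:est}, and with it Theorem \ref{thm:tri} (i) and (ii).

If $\Lambda_\eta$ is relatively dense in $\R$, then $b_{j+1}-b_j\le cT+O(\e)$ for every starting height. In that case the argument gives, for each $\delta>0$ and small $\e$,
\begin{equation}\label{b+}
b^+(t_0+t)\le b^+(t_0)+c^*t+3\delta(1+t)\qquad(t_0,t\ge0).
\end{equation}

{\it Step 3. Blocking.} Let $c^*<0$, and take $c'\in(c^*,0)$ close to $c^*$. Apply Proposition \ref{prop:up} with $\Psi=\Phi_{c'}$, $k\equiv0$ and $T=\infty$. Since $\Lambda_\eta$ is unbounded above, its hypothesis on $E_0$ holds for some $z\in\Lambda_\eta$. This proves Theorem \ref{thm:tri} (iii). \qed

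\subsection{Proof of Theorem \ref{thm:shape}}

We show that a dent in the leading edge costs a fixed amount of height, and that a bump in the trailing edge gains a fixed amount. Neither can happen often. The constants $\lambda,T_1,T_2,C$ below depend on $\kappa$ but not on $\delta$, and $\e$ is small depending on $\delta$.

{\it Step 1. The leading edge.} Call $t_0$ {\it bad} if some point of the graph of $\Phi+b^+(t_0)$ is at distance more than $\kappa$ from $E_{t_0}$. Choose finitely many nonzero functions $0\le\beta_i\in C_c^\infty(\Omega)$, of small height, with small supports which are sufficiently dense in $\Omega$. Then at each bad time, for some $i$,
$$
E_{t_0}\subset\{y\le\Phi-\beta_i+b^+(t_0)\}.
$$
Let $w_i$ solve $w_t=\M w$ with initial value $\Phi-\beta_i$ and boundary value $c^*t$. Near $\partial\Omega$ these data agree with those of the solution $\Phi+c^*t$. So $w_i$ exists and is smooth on $\overline\Omega\times[0,T_1]$ for some $T_1>0$. By the strong maximum principle and the Hopf lemma, there is a small $\lambda>0$ with
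$$
w_i(\cdot,T_1)\le\Phi+c^*T_1-2\lambda d\quad\mbox{for all }i.
$$
The function $f=y-w_i(x,t-t_0)-\delta(t-t_0)$ has $\mathcal Pf<0$. By (F2), its maximum on $E\cap\{t_0\le t\le t_0+T_1\}$ is attained at $t=t_0$ or on the wall. In both cases it is at most $b^+(t_0)+C\delta$, by \eqref{b+}. Hence
$$
E_{t_0+T_1}\subset\{y\le\Phi-2\lambda d+b^+(t_0)+c^*T_1+C\delta\}.
$$
By \eqref{layer}, we can choose $\Psi=\Phi-2\lambda d+\phi_\tau$ so that $\Psi\le\Phi-\lambda d$ in $\Omega$, and $0<\partial_\gamma\Psi<m$ and $\M\Psi<0$ on $\partial\Omega$. It is positive in $\Omega$ since $\lambda$ is small. Take $0\le k\in C^\infty_c(\Omega)$ with $\M\Psi<k$. Then take $T_2>0$ so small that $T_2k\le\lambda d$ and Proposition \ref{prop:up} applies on $[0,T_2]$. Every height is within $O(\e)$ below a point of $\e\Lambda_\eta$. With $T:=T_1+T_2$, we conclude that at each bad time
\begin{equation}\label{loss}
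b^+(t_0+T)\le b^+(t_0)+c^*T-c^*T_2+C\delta .
\end{equation}

For $s\in[0,T)$, let $\nu(s,l)$ be the number of bad times among $s,s+T,\dots,s+(l-1)T$. We use \eqref{loss} at these times and \eqref{b+} at the others, and compare with \eqref{b-}. Since $b^-\le b^+$, this gives
$$
c^*T_2\,\nu(s,l)\le b^+(s)-b^-(s)+Cl\delta .
$$
Integrate over $s$ and let $l\to\infty$. The bad times have upper density at most $C\delta/(c^*T_2)$, which is less than $\kappa/2$ for small $\delta$.

{\it Step 2. The trailing edge.} Define bad times using $F$ and $b^-$. The argument above, with initial values $\Phi+\beta_i$ and with (F3) and \eqref{b-}, gives
$$
F_{t_0+T_1}\subset\{y\ge\Phi+2\lambda d+b^-(t_0)+c^*T_1-C\delta\}.
$$
By \eqref{layer}, choose $\Psi=\Phi+2\lambda d-\phi_\tau$ with $\Psi\ge\Phi+\lambda d$ in $\Omega$ and $\M\Psi>c^*+1$ on $\partial\Omega$. Then $\partial_\gamma\Psi$ is positive, and it exceeds $m$ somewhere. Take a smooth $k<\M\Psi$ which equals $c^*+1$ near $\partial\Omega$. Take $T_2>0$ so small that $T_2(c^*+1-k)\le\lambda d$ and Proposition \ref{prop:low} applies on $[0,T_2]$. With $T:=T_1+T_2$ we obtain
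$$
b^-(t_0+T)\ge b^-(t_0)+c^*T+T_2-C\delta .
$$
The same counting finishes the proof. \qed

\section{A priori Bounds}

In the first subsection we prove Proposition \ref{prop:up}, with a barrier whose contact line rests on a ledge. The idea of such a barrier comes from \cite{MNL}. The next two subsections concern the wall at the scale $\e$, and the last one proves Proposition \ref{prop:low}.

\subsection{The upper bound}

We may take $t_0=0$. Write $\Psi=\mu d$, where $\mu$ is smooth and positive near $\overline\Omega$ and $\mu=\partial_\gamma\Psi$ on $\partial\Omega$. Fix $\eta>0$ with $\mu\le m-2\eta$ on $\partial\Omega$. For $z\in\Lambda_\eta$ put
$$
\rho(x):=d(x)+\e g(x,z),\qquad w:=\e z+\mu\rho+tk,\qquad\bar w:=\max\{w,\e z\}.
$$
Then $\mu\rho\ge\Psi$ and $\|\mu\rho-\Psi\|_{C^2}\le C\e$. Also $\bar w=w$ where $\rho\ge0$, and $\bar w=\e z$ where $\rho<0$. For small $\e$ we have $\M w<w_t$ on $\{\rho\ge0\}$. All estimates here are uniform in $z$. It suffices to prove that $y<\bar w$ on $E\cap\{t\le T\}$.

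This holds at $t=0$. If it fails, then by (F1) there is a first time $t_1>0$ of failure. We have $y\le\bar w$ on $E\cap\{t\le t_1\}$, with equality at a point $X_1=(x_1,y_1)\in E_{t_1}$. The cross section of $\overline{\Cy}$ at height $\e z$ is $\{\rho\ge0\}$, so $\rho(x_1)\ge0$. Let $f:=y-w$, so that $\mathcal Pf<0$ at $(X_1,t_1)$. When $X_1$ is on the wall, we denote by $\bar x$ the point of $\partial\Omega$ nearest to $x_1$. Then $|x_1-\bar x|\le C\e$, and $k=0$ near $x_1$.

{\bf Case (i)}: $\rho(x_1)>0$. Then $f$ has a local maximum on $E\cap\{t\le t_1\}$, so $X_1$ is on the wall by (F2). With $z_1:=y_1/\e>z$, this means that
$$
z_1-z=\mu(x_1)\,[g(x_1,z)-g(x_1,z_1)] .
$$
By (L2) at $\bar x$ and the bound on $D_xg_z$, the right-hand side is at most
$$
\big(m(\bar x)-2\eta+C\e\big)\Big(\frac1{m(\bar x)-\eta}+C\e\Big)(z_1-z).
$$
This is less than $z_1-z$ for small $\e$, a contradiction.

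{\bf Case (ii)}: $\rho(x_1)=0$. Then $X_1=(x_1,\e z)$ is on the wall. By (L1), $g_z>0$ near $(x_1,z)$. Hence $\overline{\Cy}$ has no points near $X_1$ with $\rho<0$ and $y\le\e z$, and again $f$ has a local maximum on $E\cap\{t\le t_1\}$. Put $\alpha:=\arctan g_z(\bar x,z)$. Up to errors $O(\e)$, the vector $N$ equals $(\gamma\cos\alpha,\sin\alpha)$ and $Df$ equals $(-\mu(\bar x)\gamma,1)$. So
$$
\bn_f\cdot N=\sin\big(\alpha-\arctan\mu(\bar x)\big)+O(\e).
$$
By (L1) and $\mu\le m-2\eta$, the argument of the sine exceeds $\pi/2-\theta(\bar x)$ by a fixed positive amount. It is also less than $\pi/2$. Thus $\bn_f\cdot N>\cos\theta(x_1)$ for small $\e$, which contradicts (F2). \qed

\subsection{A horizontal contact line rests only on a ledge}

In this subsection and the next, $\theta_0\in(0,\pi/2]$, and $G\ge0$ is a smooth function on $\R$ with $G$ and $G'$ bounded. Ledges of $G$ are defined by (L1) and (L2), with $G$ and $\theta_0$ in place of $g(x,\cdot)$ and $\theta(x)$.

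\begin{Lem}\label{lem:stable}
Let $G_j\to G$ in $C^1_{loc}(\R)$, with $G_j$ uniformly bounded. If $z$ is a $p$-ledge of $G$ and $0<p'<p$, then $z$ is a $p'$-ledge of $G_j$ for all large $j$.
\end{Lem}

\begin{proof}
Condition (L1) is strict for $p'$, so it persists. It also gives $G'(z)>0$. Hence $G_j$ is increasing on a fixed interval $[z,z+\tau]$, and (L2) holds for $z'$ in this interval. By the uniform bound, (L2) holds for $z'\ge z+L$ with a fixed $L$. For $\tau\le z'-z\le L$ we have
$p'[G_j(z)-G_j(z')]\le(p'/p)(z'-z)+o(1)\le z'-z$.
\end{proof}

\begin{Rem}\label{rem:W}
We can now check ({\bf W}) in the main examples.

(a) Let $\theta$ be constant and $g=g(z)$, with at least one ledge. For $\theta=\pi/2$, any point with $g'>0$ is a $p$-ledge for small $p$. If $g$ is uniformly recurrent in $C^1_{loc}$, for instance periodic or almost periodic, then $\Lambda_\eta$ is relatively dense by Lemma \ref{lem:stable}. If $g$ is stationary and ergodic, then $m$ is almost surely constant and $\Lambda_\eta$ is a nonempty stationary closed set. So the probability that $\Lambda_\eta$ misses $[0,L]$ tends to $0$ as $L\to\infty$, and the ergodic theorem gives ({\bf W}).

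(b) Let $g=a(x)g_0(z)$, with $a>0$ and $g_0$ uniformly recurrent or stationary ergodic. Let $\theta=\theta(x)$, and put
$$
m_0:=\tan\big(\arctan(a\sup g_0')+\theta-\pi/2\big).
$$
If $m_0>0$ and $m_0\,a\sup(-g_0')\le1$ on $\partial\Omega$, then (L2) is automatic for $p\le m_0$. Hence $m=m_0$. The set $\Lambda_\eta$ contains all $z$ at which $g_0'$ is close enough to its supremum, so ({\bf W}) holds as in (a).
\end{Rem}

Let $\mathcal D:=\{(r,z)\mid r>-G(z)\}$, with inner normal $N=(1,G')/\sqrt{1+G'^2}$. We call a closed subset $Y$ of $\overline{\mathcal D}$, or of $\R\times\overline{\mathcal D}$, {\it stationary} if it has the following property. Whenever a smooth function $f$ has a local minimum on $Y$ at a point where $Df\ne0$ and $\mathcal Lf<0$, this point lies on the wall $\{r=-G(z)\}$ and $\bn_f\cdot N\ge\cos\theta_0$ there. In particular $Df\cdot N\ge0$ there.

\begin{Lem}\label{lem:flat}
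Let $Y\subset\overline{\mathcal D}$ be nonempty and stationary, with $Y\subset\{z\ge pr+b\}$ for some $p>0$ and $b\in\R$. Then $G$ has a $p'$-ledge for every $p'\in(0,p)$.
\end{Lem}

\begin{proof}
On $Y$, both $r$ and $z$ are bounded below, and $\ell:=z-p'r$ grows at least linearly at infinity. For small $\delta>0$, the strictly concave function $\ell-\delta\sqrt{1+r^2+z^2}$ therefore attains its minimum on $Y$, at a point which stays bounded as $\delta\to0$. We apply stationarity and let $\delta\to0$. This yields a minimum point $(r_1,z_1)$ of $\ell$ on $Y$, with $r_1=-G(z_1)$ and
$$
\sin\big(\arctan G'(z_1)-\arctan p'\big)\ge\cos\theta_0\ge0 .
$$
This is (L1).

Suppose that (L2) fails at some $z_2>z_1$, that is, $r_1+(z_2-z_1)/p'<-G(z_2)$. All points of $Y$ satisfy $-G(z)\le r\le r_1+(z-z_1)/p'$, so none has $z=z_2$. Hence $Y':=Y\cap\{z<z_2\}$ is nonempty, compact and relatively open in $Y$. Minimize $f:=-r-\delta(r^2+z^2)$ on $Y'$. For small $\delta$ we have $Df\ne0$ and $\mathcal Lf=-2\delta<0$ on $Y'$, and $Df\cdot N<0$ at its wall points. This contradicts stationarity.
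\end{proof}

\subsection{A tilted contact line is not pinned}

We write points of $\R\times\overline{\mathcal D}$ as $(s,r,z)$, so that $s$ runs along the grooves of the wall. Put $r_0:=-G(0)\le0$.

\begin{Lem}\label{lem:tilt}
Let $p,q>0$. There is no stationary set $Y\subset\R\times\overline{\mathcal D}$ such that
$$
(0,r_0,0)\in Y\subset\{z\ge qs+p(r-r_0)\}.
$$
\end{Lem}

\begin{proof}
We use a perturbed test function in the spirit of Evans \cite{Ev}, written as a graph in the direction $s$. In this direction the wall is a straight cylinder, so we only have to solve a capillary problem over a rough planar domain.

{\it Step 1. The test function.} Put $J(\xi):=\xi/\sqrt{1+|\xi|^2}$ for $\xi\in\R^2$, and let $B_\varrho$ denote discs about the origin of the $(r,z)$-plane. Choose $S_0\in C_c^\infty(B_1)$, even in $r$, with
\begin{equation}\label{S0}
S_0=z/q+z^2-2r^2\quad\mbox{near the origin}.
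\end{equation}
Let $W:=J(DS_0)$. At the origin $a^{ij}(DS_0)D_{ij}S_0<-2$. So we can fix $\varrho\in(0,1)$, with $3\varrho\le p/q$, such that \eqref{S0} holds and $\dv W<0$ on $\overline{B_\varrho}$.

Let $U_0\subset\{r>0\}$ be a smooth bounded domain containing $(0,3)\times(-3,3)$. Then $W$ has zero normal component on $\partial U_0$. Take $\zeta\in C_c^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $\sigma\in(0,1)$ put
$$
U_\sigma:=U_0\cup Q_\sigma,\qquad Q_\sigma:=\{-\sigma\zeta(z)G(z/\sigma)<r\le0\}.
$$
The domain $U_\sigma$ is smooth, it agrees with $\sigma\mathcal D$ in $B_1$, and $|Q_\sigma|\le C\sigma$. These domains are uniformly bi-Lipschitz images of $U_0$. So the embedding $W^{1,1}(U_\sigma)\subset L^2(U_\sigma)$ holds with a constant independent of $\sigma$.

We use the classical solvability of the capillary problem with positive gravity \cite{Ge}: if $U$ is a smooth bounded domain and $\varphi\in C^\infty(\overline U)$, then $\dv J(DS)=S+\varphi$ has a solution $S\in C^\infty(\overline U)$ with zero normal derivative. Let $S=S_\sigma$ solve
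\begin{equation}\label{cap}
\dv J(DS)=\dv W+S-S_0\ \mbox{ in }U_\sigma,\qquad\partial_\nu S=0\ \mbox{ on }\partial U_\sigma .
\end{equation}

{\it Step 2. We claim that $w:=S-S_0$ satisfies $|w|\le C\sigma^{1/4}$.} The maximum principle gives $|w|\le C$. We multiply \eqref{cap} by a Lipschitz function $\varphi$ and integrate by parts, treating $\dv W$ in this way on $U_0$ only:
\begin{equation}\label{weak}
\int_{U_0}\big(J(DS)-W\big)\cdot D\varphi+\int_{Q_\sigma}J(DS)\cdot D\varphi+\int_{U_\sigma}w\varphi=-\int_{Q_\sigma}\varphi\dv W .
\end{equation}
Let $\lambda:=\max|W|<1$. The map $J$ is monotone and $J(\xi)\cdot\xi\ge|\xi|-1$. Hence
$$
J(DS)\cdot Dw\ge|Dw|-C,\qquad
\big(J(DS)-W\big)\cdot Dw\ge\max\{0,\,(1-\lambda)|Dw|-C\}.
$$
Take $\varphi=(w-l)_+$ with $l\ge0$ in \eqref{weak}, and write $\Sigma_l:=\{w>l\}$. The case $l=0$ gives
$$
\int_{U_\sigma}w_+^2\le C|Q_\sigma|\le C\sigma .
$$
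For general $l$ we get $\int_{\Sigma_l}|Dw|\le C|\Sigma_l|$. The Sobolev inequality then yields $\|(w-l)_+\|_{L^2}\le C|\Sigma_l|$, and so
$$
(l'-l)^2\,|\Sigma_{l'}|\le C|\Sigma_l|^2\qquad(l'>l\ge0).
$$
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, for every $l>0$,
$$
\sup w\le l+C|\Sigma_l|^{1/2}\le l+C\sigma^{1/2}/l .
$$
We choose $l=\sigma^{1/4}$. The same argument applies to $-w$, and the claim follows.

{\it Step 3. The contradiction.} Suppose that $Y$ exists. Then $\sigma Y$ is stationary for the domain $\sigma\mathcal D$. On $\sigma Y$ we have $s\le(z-pr)/q$. Therefore, over $\overline{B_\varrho}$,
$$
S_0-s\ge z^2+\frac pq\,r-2r^2\quad\mbox{on }\sigma Y .
$$
The right-hand side is at least $r^2+z^2$ when $r\ge0$, and $r\ge-C\sigma$ on $\sigma Y$. So for small $\sigma$ we have $S_0-s\ge\varrho^2/2$ at the points of $\sigma Y$ over $\partial B_\varrho$. On the other hand, $S_0-s\le0$ at the point $(0,\sigma r_0,0)\in\sigma Y$.

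By Step 2 we can fix $\sigma$ so small that, in addition, $|w|\le\varrho^2/8$ and $\dv J(DS)=\dv W+w<0$ on $\overline{B_\varrho}\cap\overline{U_\sigma}$. For small $\tau>0$ put
$$
f:=S(r,z)-\tau r-s .
$$
Since $s$ is bounded above there, $f$ attains its minimum on the part of $\sigma Y$ over $\overline{B_\varrho}$. The minimum point lies over the open disc. At this point $Df\ne0$, and $\mathcal Lf=a^{ij}(DS)D_{ij}S+O(\tau)<0$. If the point is on the wall, then $Df\cdot N=-\tau/\sqrt{1+G'^2}<0$ by \eqref{cap}. This contradicts stationarity.
\end{proof}

\subsection{The lower bound}

We may take $t_0=0$. It suffices to prove Proposition \ref{prop:low} with $5\delta$ in place of $\delta$.

{\it Step 1. Tilting the contact line.} Choose a nonempty open set $O\subset\partial\Omega$ such that $\partial_\gamma\Psi>m$ on $\overline O$. There is a smooth function $\psi$ on $\partial\Omega$ all of whose critical points lie in $O$. Indeed, take a Morse function and move its finitely many critical points into $O$ by a diffeomorphism, a device used in \cite{FI}. This is where we need $\partial\Omega$ to be connected.

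Extend $\psi$ smoothly and put $u:=\Psi+\tau\psi+tk$, where $\tau>0$ is so small that $|\tau\psi|\le\delta$, that $\M u>u_t$ still holds, and that
\begin{equation}\label{tilted}
\partial_\gamma u>0\ \mbox{ on }\partial\Omega,\qquad
\partial_\gamma u>m\ \mbox{ at the critical points of }u(\cdot,t)|_{\partial\Omega}.
\end{equation}
Near $\partial\Omega$, the gradient $Du$ does not depend on $t$, and $u_t$ is constant.

{\it Step 2. A short initial time.} Choose a smooth function $u_1(x)$ with $|u_1-u(\cdot,0)|<\delta$ on $\overline\Omega$ and $\partial_\gamma u_1>\sup|g_z|$ on $\partial\Omega$. Choose $C_1$ with $\M u_1>-C_1$. For small $\e$, the function $f=y-u_1+C_1t$ satisfies $\mathcal Pf>0$ in $\overline{\Cy}$ and $\bn_f\cdot N<0$ on the wall. By (F3), its minimum on $F\cap\{t\le\e\}$ is attained at $t=0$. Hence $y-u\ge b-4\delta$ on $F\cap\{t\le\e\}$ for small $\e$.

It remains to prove the following.

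\noindent{\bf Claim.} If $\e$ is small, then for no front and no finite $t_1\in[\e,T]$ does $y-u$ attain its minimum over $F\cap\{t\le t_1\}$ at time $t_1$.

Indeed, the minimum over any bounded time interval $[0,t]$, $t\le T$, exists by (F1), and by the Claim it is attained before time $\e$.

{\it Step 3. Blow-up.} Suppose that the Claim fails along $\e_j\to0$, for fronts $(E^j,F^j)$ and minimum points $(x_j,y_j,t_j)$ with $t_j\ge\e_j$. Since $\mathcal P(y-u)>0$, these points are on the wall by (F3). Let $\bar x_j$ be the point of $\partial\Omega$ nearest to $x_j$. After passing to a subsequence,
$$
\bar x_j\to x_0,\qquad G_j:=g(x_0,y_j/\e_j+\cdot\,)\to G\ \mbox{ in }C^\infty_{loc}(\R).
$$
Put $\theta_0:=\theta(x_0)$ and $p:=\partial_\gamma u(x_0)>0$, and let $q\ge0$ be the length of the tangential gradient of $u$ at $x_0$. Choose orthonormal coordinates $(s,\xi,r)\in\R\times\R^{n-2}\times\R$ in which $\gamma(x_0)=(0,0,1)$ and $Du(x_0)=(q,0,p)$.

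We rescale by
$$
x=\bar x_j+\e_j(s,\xi,r),\qquad y=y_j+\e_jz,\qquad t=t_j+\e_j^2t' .
$$
The rescaled defining functions of the cylinders converge to $r+G(z)$ in $C^1_{loc}$. The force becomes $\e_jA\to0$, and the initial time becomes $-t_j/\e_j^2\to-\infty$. Along a subsequence, the rescaled sets $F^j\cap\{t\le t_j\}$ converge in the sense of Kuratowski to a closed set
$$
F^\infty\subset\R^{n-1}\times\overline{\mathcal D}\times(-\infty,0].
$$
It contains the point with $r=r_0$ and all other coordinates zero. By minimality,
\begin{equation}\label{half}
z\ge qs+p(r-r_0)\quad\mbox{on }F^\infty .
\end{equation}
A local minimum of a smooth function on $F^\infty$ can be made strict without changing its first derivatives or its spatial Hessian. It is then a limit of local minima on the rescaled sets. So (F3) passes to the limit: at a local minimum of $f$ on $F^\infty$ with $Df\ne0$,
\begin{equation}\label{limF3}
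f_{t'}\le\mathcal Lf,\quad\mbox{or the point is on the wall and }\bn_f\cdot N\ge\cos\theta_0 .
\end{equation}

{\it Step 4. Projection.} Let $Y$ be the closure of the projection of $F^\infty$ onto the variables $(s,r,z)$ if $q>0$, and onto $(r,z)$ if $q=0$. We check that $Y$ is stationary. Let $\xi'$ denote the omitted spatial variables. Suppose that $f$ has a local minimum on $Y$ at $P$, with $Df\ne0$ and $\mathcal Lf<0$ there. We may assume that the minimum is strict in a small closed ball about $P$. For $\lambda>0$, minimize
$$
f+\lambda\big(\sqrt{1+|\xi'|^2}-t'\big)
$$
on the part of $F^\infty$ over this ball. The minimum exists because $t'\le0$, and the projections of the minimum points tend to $P$ as $\lambda\to0$. The first and second derivatives of the added term are $O(\lambda)$. So the first alternative in \eqref{limF3} fails for small $\lambda$. Letting $\lambda\to0$ in the second one shows that $Y$ is stationary.

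If $q>0$, then \eqref{half} contradicts Lemma \ref{lem:tilt}. If $q=0$, then $G$ has a $p'$-ledge for every $p'\in(0,p)$, by \eqref{half} and Lemma \ref{lem:flat}. The functions $G_j$ are translates of $g(x_0,\cdot)$, so Lemma \ref{lem:stable} gives $m(x_0)\ge p$. But $x_0$ is then a critical point of $u|_{\partial\Omega}$, and $p>m(x_0)$ by \eqref{tilted}. This contradiction proves the Claim and Proposition \ref{prop:low}. \qed

\begin{thebibliography}{99}

\bibitem{AW} S. J. Altschuler and L. F. Wu, {\it Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations {\bf 2} (1994), 101--111.

\bibitem{Ba} G. Barles, {\it Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications}, J. Differential Equations {\bf 154} (1999), 191--224.

\bibitem{CL} J. Cai and B. Lou, {\it Periodic traveling waves of a mean curvature equation in high dimensional cylinders}, Appl. Math. Comput. {\bf 217} (2011).

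\bibitem{CDN} A. Cesaroni, N. Dirr and M. Novaga, {\it Asymptotic speed of propagation for a viscous semilinear parabolic equation}, arXiv:1510.03570.

\bibitem{Ev} L. C. Evans, {\it The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 111} (1989), 359--375.

\bibitem{FH} W. M. Feldman and Z. Huang, {\it Homogenization of a vertical oscillating Neumann condition}, arXiv:2505.17298.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, {\it Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GK} H. Gao and I. Kim, {\it Head and tail speeds of mean curvature flow with forcing}, arXiv:1809.09343.

\bibitem{GM} S. Gao and L. Ma, {\it Non-parametric mean curvature flow with extra force and contact angle}, arXiv:2612.41897.

\bibitem{GLX} Z. Gao, B. Lou and J. Xu, {\it Uniform gradient bounds and convergence of mean curvature flows in a cylinder}, arXiv:2210.16475.

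\bibitem{GMWW} Z. Gao, X. Ma, P. Wang and L. Weng, {\it Nonparametric mean curvature flow with nearly vertical contact angle condition}, J. Math. Study {\bf 54} (2021), 28--55.

\bibitem{Ge} C. Gerhardt, {\it Global regularity of the solutions to the capillarity problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 157--175.

\bibitem{Gi} Y. Giga, {\it Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gu} B. Guan, {\it Mean curvature motion of non-parametric hypersurfaces with contact angle condition}, in: Elliptic and Parabolic Methods in Geometry, A K Peters, 1996, 47--56.

\bibitem{Hu} G. Huisken, {\it Non-parametric mean curvature evolution with boundary conditions}, J. Differential Equations {\bf 77} (1989), 369--378.

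\bibitem{IS} H. Ishii and M.-H. Sato, {\it Nonlinear oblique derivative problems for singular degenerate parabolic equations on a general domain}, Nonlinear Anal. {\bf 57} (2004), 1077--1098.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, {\it An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{LMN} B. Lou, H. Matano and K.-I. Nakamura, {\it Recurrent traveling waves in a two-dimensional saw-toothed cylinder and their average speed}, J. Differential Equations {\bf 255} (2013), 3357--3411.

\bibitem{MNL} H. Matano, K.-I. Nakamura and B. Lou, {\it Periodic traveling waves in a two-dimensional cylinder with saw-toothed boundary and their homogenization limit}, Netw. Heterog. Media {\bf 1} (2006), 537--568.

\bibitem{Se} J. Serrin, {\it A symmetry problem in potential theory}, Arch. Rational Mech. Anal. {\bf 43} (1971), 304--318.

\end{thebibliography}

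\end{document}
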